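\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\ra}[1]{\overrightarrow{#1}}
\newcommand{\la}[1]{\overleftarrow{#1}}
\newcommand{\Cour}[1]{[\![#1]\!]}

\title{Dirac-Nijenhuis structures and multiplicative 2-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bursztyn, Drummond and Netto relating Dirac-Nijenhuis structures to presymplectic-Nijenhuis groupoids, including the case of compatible $(1,1)$-tensor fields with torsion. The tensor field on the groupoid is obtained by linear algebra from a second closed 2-form, so the infinitesimal theory of multiplicative $(1,1)$-tensors is not needed.
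\end{abstract}

\maketitle

\section{Introduction}

Poisson structures often come with a compatible $(1,1)$-tensor field, such as the recursion operator of a bi-hamiltonian system \cite{KSM,MM} or the complex structure of a holomorphic Poisson manifold. It is natural to ask whether this tensor field lifts to the symplectic groupoid, and positive answers were given by Crainic \cite{Cr} and by Sti\'enon and Xu \cite{SX}. In Dirac geometry \cite{Cour}, symplectic groupoids are replaced by the presymplectic groupoids of \cite{BCWZ}, and the question was settled by Bursztyn, Drummond and Netto \cite{BDN}.

They defined what it means for $r\in\Omega^1(M,TM)$ to be compatible with a Dirac structure $L$ on $M$, and proved the following \cite[Thm.~6.3]{BDN}. If $(\G,\omega)$ is the source 1-connected presymplectic groupoid of $L$, then each such $r$ extends to a unique multiplicative $(1,1)$-tensor field $K$ compatible with $\omega$. Every such $K$ arises in this way, and $K$ is Nijenhuis exactly when $r$ is. For a recent application to Morita equivalence, see \cite{Rod}.

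The proof in \cite{BDN}, the only one we know for general Dirac structures, has four ingredients:
\begin{itemize}
\item the correspondence between multiplicative $(1,1)$-tensors and 1-derivations satisfying four ``IM equations'' \cite[Thm.~3.19]{BD};
\item three further equations that encode the Nijenhuis condition \cite[\S 6.2]{BD};
\item the verification of these seven equations for a 1-derivation on $L$ built from $r$ \cite[Lemma~6.1]{BDN}, later placed in the setting of Courant algebroids in \cite{BDN2};
\item an infinitesimal criterion for the compatibility of multiplicative forms and tensors \cite[Thm.~5.3]{BDN}.
\end{itemize}
The proof in this paper uses none of them. To describe it, let $\mu:L\to T^*M$ be the projection. The compatibility of $L$ and $r$ says precisely that $r^*\circ\mu$ is a closed IM 2-form, and such a form integrates to a closed multiplicative 2-form $\theta$. We then \emph{define} $K$ by the linear equations
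\begin{equation}\label{eq:K}
Ts(KU)=r(Ts(U)),\qquad Tt(KU)=r(Tt(U)),\qquad i_{KU}\,\omega=i_U\theta .
\end{equation}
They have at most one solution because $L$ is isomorphic to the Lie algebroid of $\G$, and they have a solution because $L=L^\perp$. Uniqueness forces $K$ to be multiplicative. The torsion of $K$ is controlled by one exact 3-form.

The closest earlier work is \cite{Cr}, from which we take the overall strategy. For a Poisson structure, Crainic recognizes $r^*$ as an IM 2-form, integrates it to $\theta$, and puts $K=(\omega^\flat)^{-1}\circ\theta^\flat$ \cite[Thm.~3.3]{Cr}. Our torsion formula is a case of \cite[Lemma~2.9]{Cr}. For a general Dirac structure $\omega$ is degenerate, so $\theta$ alone does not determine $K$. Our contribution is to show that \eqref{eq:K} can replace the inversion of $\omega$. The linear algebra behind this is that of presymplectic realizations \cite{BCWZ} and dual pairs \cite{FM}.

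In \S\ref{sec:prelim} we collect basic facts on multiplicative 2-forms, and in \S\ref{sec:comp} we express the compatibility conditions and the torsion in terms of forms. The theorem is proven in \S\ref{sec:int} (Theorem~\ref{thm:main}). The only integration result that enters is the one for closed 2-forms from \cite{BCWZ}. So that no difficulty is left in a citation, we derive it in Appendix~\ref{app} from the Poincar\'e lemma and monodromy. Numbered references follow the arXiv versions.

\tableofcontents

\section{Preliminaries: multiplicative 2-forms}\label{sec:prelim}

The material in this section is standard, see \cite[\S\S 2--3]{BCWZ}. We include the proofs.

\subsection{Multiplicative forms and IM forms}

Let $\G\toto M$ be a Lie groupoid, not necessarily Hausdorff, with source $s$, target $t$, multiplication $m$ and unit map $\epsilon$. We view $M$ inside $\G$, and write $U\cdot V$ and $U^{-1}$ for the operations of the tangent groupoid $T\G\toto TM$. The Lie algebroid of $\G$ is $A=\ker(Ts)|_M$, with anchor $\rho=Tt|_A$ and with the bracket of right-invariant vector fields. For $g\in\G$, the vectors
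\[
\ra{a}_g=a\cdot 0_g\quad(a\in A_{t(g)}),\qquad\quad
\la{b}_g=\big(\ra{b}_{g^{-1}}\big)^{-1}\quad(b\in A_{s(g)})
\]
make up $\ker(T_gs)$ and $\ker(T_gt)$, respectively. Note that $Tt(\ra{a})=\rho(a)$.

A 2-form $\theta$ on $\G$ is \emph{multiplicative} if $m^*\theta=\pr_1^*\theta+\pr_2^*\theta$, that is,
\begin{equation}\label{eq:mult}
\theta(U\cdot V,\,U'\cdot V')=\theta(U,U')+\theta(V,V').
\end{equation}
We then define $\mu_\theta:A\to T^*M$ by $\mu_\theta(a)(X)=\theta(a,X)$. A bundle map $\nu:A\to T^*M$ is a \emph{closed IM 2-form} if, for all $a,b\in\Gamma(A)$,
\begin{align}
&\nu(a)(\rho(b))+\nu(b)(\rho(a))=0,\label{eq:IM1}\\
&\nu([a,b])=\Lie_{\rho(a)}\nu(b)-i_{\rho(b)}d\nu(a).\label{eq:IM2}
\end{align}

\begin{lem}\label{lem:basic}
A multiplicative 2-form $\theta$ satisfies
\begin{equation}\label{eq:inv}
\epsilon^*\theta=0,\qquad i_{\ra{a}}\theta=t^*\mu_\theta(a),\qquad i_{\la{b}}\theta=-s^*\mu_\theta(b).
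\end{equation}
If $\theta$ is closed, then $\mu_\theta$ is a closed IM 2-form.
\end{lem}

\begin{proof}
Applying \eqref{eq:mult} to $X=X\cdot X$, for $X\in TM$, gives $\epsilon^*\theta=0$. Applying it to $\ra{a}_g=a\cdot0_g$ and $U=Tt(U)\cdot U$ gives the second identity. Applying it to $U\cdot U^{-1}=Tt(U)$ shows that inversion changes the sign of $\theta$, so the third identity follows from the second.

Equation \eqref{eq:IM1} for $\mu_\theta$ expresses the skew-symmetry of $\theta(\ra{a},\ra{b})$. If $d\theta=0$, then \eqref{eq:IM2} follows by taking $U=\ra{a}$ and $V=\ra{b}$ in Cartan's identity
\begin{equation}\label{eq:cartan}
i_{[U,V]}\theta=\Lie_Ui_V\theta-i_Vd\,i_U\theta-i_Vi_Ud\theta,
\end{equation}
since $t^*$ is injective.
\end{proof}

We will show that various closed forms vanish by means of the next observation.

\begin{lem}\label{lem:vanish}
Let $p:P\to Q$ be a submersion with connected fibers and a section $\sigma$. If $\eta$ is a closed form on $P$ with $i_V\eta=0$ for all $V\in\ker(Tp)$, then $\eta=p^*\sigma^*\eta$. In particular, $\eta=0$ if $\sigma^*\eta=0$.
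\end{lem}

\begin{proof}
In coordinates with $p(x,y)=x$ we have $\eta=\sum_I f_I(x,y)\,dx^I$, and $d\eta=0$ gives $\partial f_I/\partial y^j=0$. So along $p^{-1}(x)$ the form $\eta$ is the pullback of a locally constant, hence constant, element of $\wedge T_x^*Q$. This element is $(\sigma^*\eta)_x$.
\end{proof}

The following result is the untwisted case of \cite[Thm.~2.5]{BCWZ}. It is proven in Appendix~\ref{app}.

\begin{thm}\label{thm:IM}
If $\G$ is source 1-connected, then every closed IM 2-form $\nu$ on $A$ equals $\mu_\theta$ for a unique closed multiplicative 2-form $\theta$.
\end{thm}

\subsection{Dirac structures and presymplectic groupoids}

On $\T M=TM\oplus T^*M$ consider the pairing and the bracket
\[
\langle(X,\alpha),(Y,\beta)\rangle=\alpha(Y)+\beta(X),\qquad
\Cour{(X,\alpha),(Y,\beta)}=([X,Y],\Lie_X\beta-i_Yd\alpha).
\]
A \emph{Dirac structure} is a subbundle $L=L^\perp$ of $\T M$ whose sections are closed under this bracket.

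A \emph{presymplectic groupoid} is a Lie groupoid with $\dim\G=2\dim M$ and a closed multiplicative 2-form $\omega$ for which $\ker(Ts)\cap\ker(Tt)\cap\ker(\omega)$ is zero at the points of $M$. Write $\mu=\mu_\omega$. By \eqref{eq:inv}, a vector $\ra{a}_g$ lies in $\ker(Tt)\cap\ker(\omega)$ if and only if $\rho(a)=0$ and $\mu(a)=0$. Hence $(\rho,\mu):A\to\T M$ is injective, and
\begin{equation}\label{eq:ker}
\ker(Ts)\cap\ker(Tt)\cap\ker(\omega)=0\qquad\text{at every point of }\G.
\end{equation}
The image $L$ of $(\rho,\mu)$ has rank $\dim M$ and is isotropic by \eqref{eq:IM1}. By \eqref{eq:IM2}, the map $(\rho,\mu)$ preserves brackets. So $L$ is a Dirac structure, and one says that $(\G,\omega)$ \emph{integrates} $L$. We identify the Lie algebroids $A$ and $L$, so that $\rho$ and $\mu$ become the two projections of $L$.

\section{Compatibility with $(1,1)$-tensor fields}\label{sec:comp}

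In this section we recall two notions of compatibility from \cite{BDN} and draw one consequence from each. The \emph{Nijenhuis torsion} of $r\in\Omega^1(M,TM)$ is the tensor
\[
\N_r(X,Y)=[rX,rY]-r[rX,Y]-r[X,rY]+r^2[X,Y],
\]
and $r$ is \emph{Nijenhuis} if $\N_r=0$.

\subsection{Compatibility with Dirac structures}

For $Z\in\mathfrak{X}(M)$ and $(X,\alpha)\in\Gamma(\T M)$, set
\[
\D^r_Z(X,\alpha)=\big((\Lie_Xr)(Z),\ i_Zd(r^*\alpha)-i_{rZ}d\alpha\big).
\]

\begin{defn}
Let $L$ be a Dirac structure. The pair $(L,r)$ is \emph{compatible} if
\begin{itemize}
\item[(1)] $(r,r^*)(L)\subseteq L$, and
\item[(2)] $\D^r_Z(\Gamma(L))\subseteq\Gamma(L)$ for all $Z\in\mathfrak{X}(M)$.
\end{itemize}
It is \emph{Dirac-Nijenhuis} if, in addition, $r$ is Nijenhuis.
\end{defn}

\begin{lem}\label{lem:IM}
Let $\mu:L\to T^*M$ be the projection. The pair $(L,r)$ is compatible if and only if $\nu=r^*\circ\mu$ is a closed IM 2-form on $L$.
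\end{lem}

\begin{proof}
Let $a=(X,\alpha)$ and $b=(Y,\beta)$ be sections of $L$. Then
\[
\langle(r,r^*)(a),b\rangle=\nu(a)(Y)+\nu(b)(X),
\]
and
\begin{align*}
\langle\D^r_Z(a),b\rangle
&=\beta((\Lie_Xr)(Z))+d(r^*\alpha)(Z,Y)-d\alpha(rZ,Y)\\
&=i_Z\big(\Lie_X(r^*\beta)-r^*\Lie_X\beta-i_Yd(r^*\alpha)+r^*i_Yd\alpha\big)\\
&=i_Z\big(\Lie_X\nu(b)-i_Yd\nu(a)-\nu(\Cour{a,b})\big).
\end{align*}
Since $L=L^\perp$, condition (1) is equivalent to \eqref{eq:IM1}, and (2) is equivalent to \eqref{eq:IM2}.
\end{proof}

The second computation is also contained in the proof of \cite[Lemma~6.1]{BDN}, where it is used for a different purpose.

\subsection{Compatibility with closed 2-forms}

Let $\omega$ be a closed 2-form and $K$ a $(1,1)$-tensor field on the same manifold. We call $K$ \emph{$\omega$-symmetric} if $\omega(KU,V)=\omega(U,KV)$ for all $U,V$. In that case each $\omega_j=\omega(K^j\cdot,\cdot)$ is a 2-form, and $i_{KU}\omega_j=i_U\omega_{j+1}$.

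\begin{defn}
The pair $(\omega,K)$ is \emph{compatible} if $K$ is $\omega$-symmetric and $d\omega_1=0$. It is \emph{presymplectic-Nijenhuis} if, in addition, $K$ is Nijenhuis.
\end{defn}

\begin{lem}[{cf.\ \cite[Lemma~2.9]{Cr}}]\label{lem:torsion}
If $(\omega,K)$ is compatible, then
\[
\omega(W,\N_K(U,V))=d\omega_2(W,U,V).
\]
\end{lem}

\begin{proof}
Since $\omega$ and $\omega_1$ are closed, \eqref{eq:cartan} gives
\begin{align*}
i_{[KU,KV]}\omega&=\Lie_{KU}i_V\omega_1-i_{KV}d\,i_U\omega_1,\\
i_{[KU,V]}\omega_1&=\Lie_{KU}i_V\omega_1-i_Vd\,i_U\omega_2,\\
i_{[U,KV]}\omega_1&=\Lie_Ui_V\omega_2-i_{KV}d\,i_U\omega_1,\\
i_{[U,V]}\omega_2&=\Lie_Ui_V\omega_2-i_Vd\,i_U\omega_2-i_Vi_Ud\omega_2.
\end{align*}
Adding these lines with signs $+,-,-,+$, we get $i_{\N_K(U,V)}\omega=-i_Vi_Ud\omega_2$.
\end{proof}

\section{Integration of Dirac-Nijenhuis structures}\label{sec:int}

Throughout this section, $(\G,\omega)$ is a presymplectic groupoid integrating $L$. A tensor field $K\in\Omega^1(\G,T\G)$ is \emph{multiplicative} if $K:T\G\to T\G$ is a groupoid morphism. It then restricts on units to a tensor field $r=K|_{TM}$, and it satisfies the first two equations in \eqref{eq:K}.

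\subsection{From 2-forms to $(1,1)$-tensor fields}

The following proposition is the central step. It involves no derivatives of $r$ or $K$, and no assumption on the source fibers.

\begin{prop}\label{prop:K}
Fix $r\in\Omega^1(M,TM)$. The map $K\mapsto\theta=\omega(K\cdot,\cdot)$ is a bijection between
\begin{itemize}
\item[(i)] multiplicative, $\omega$-symmetric $K\in\Omega^1(\G,T\G)$ with $K|_{TM}=r$, and
\item[(ii)] multiplicative 2-forms $\theta$ with $\mu_\theta=r^*\circ\mu$.
\end{itemize}
\end{prop}

\begin{proof}
For $K$ as in (i), the form $\theta$ satisfies \eqref{eq:mult} because $\omega$ does and $K$ preserves products. Also $\mu_\theta(a)(X)=\omega(a,KX)=\mu(a)(rX)$, so $\theta$ is as in (ii). Since $K$ satisfies \eqref{eq:K}, it is determined by $\theta$, by \eqref{eq:ker}.

Now let $\theta$ be as in (ii), and let $U\in T_g\G$. We solve \eqref{eq:K} for $KU$. Choose any $V\in T_g\G$ with $Ts(V)=r(Ts(U))$, and consider the errors in the other two equations,
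\[
X=r(Tt(U))-Tt(V),\qquad \xi=i_U\theta-i_V\omega .
\]
By \eqref{eq:inv}, applied to both $\theta$ and $\omega$,
\begin{align*}
\xi(\la{b})&=\mu(b)\big(r(Ts(U))-Ts(V)\big)=0 &&(b\in A_{s(g)}),\\
\xi(\ra{b})&=-\mu(b)\big(r(Tt(U))-Tt(V)\big)=-\mu(b)(X) &&(b\in A_{t(g)}).
\end{align*}
The first line says that $\xi=t^*\alpha$ for some $\alpha\in T^*_{t(g)}M$. The second then reads $\alpha(\rho(b))+\mu(b)(X)=0$, that is, $(X,\alpha)\in L^\perp=L$. So $(X,\alpha)=(\rho(a),\mu(a))$ for some $a\in A_{t(g)}$. The vector $\ra{a}_g$ satisfies $Ts(\ra{a}_g)=0$, $Tt(\ra{a}_g)=X$ and $i_{\ra{a}_g}\omega=\xi$. Hence
\[
KU:=V+\ra{a}_g
\]
solves \eqref{eq:K}. By \eqref{eq:ker}, the bundle map $(Ts,Tt,\omega^\flat):T\G\to s^*TM\oplus t^*TM\oplus T^*\G$ is injective. So the solution is unique, and it depends linearly and smoothly on $U$. The resulting $K$ is $\omega$-symmetric because $\theta$ is skew-symmetric.

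It remains to see that $K$ is multiplicative. If $U$ and $V$ are composable, then so are $KU$ and $KV$, and $KU\cdot KV$ has the same images under $Ts$ and $Tt$ as $K(U\cdot V)$. Since $m$ is a submersion, any vector at the base point of $U\cdot V$ is a product $U'\cdot V'$ of vectors at the base points of $U$ and $V$. By \eqref{eq:mult},
\[
\omega(KU\cdot KV,\,U'\cdot V')=\theta(U,U')+\theta(V,V')=\theta(U\cdot V,\,U'\cdot V').
\]
So $KU\cdot KV=K(U\cdot V)$ by uniqueness. Finally, for $X\in TM$ we get $KX=KX\cdot KX$. Thus $KX$ is a unit, and $KX=Ts(KX)=rX$.
\end{proof}

\subsection{The correspondence}

We can now prove \cite[Thm.~6.3]{BDN}.

\begin{thm}\label{thm:main}
Let $(\G,\omega)$ be a presymplectic groupoid integrating the Dirac structure $L$ on $M$.
\begin{itemize}
\item[(a)] If a multiplicative $K\in\Omega^1(\G,T\G)$ is compatible with $\omega$, then $r=K|_{TM}$ is compatible with $L$. If $(\omega,K)$ is presymplectic-Nijenhuis, then $(L,r)$ is Dirac-Nijenhuis.
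\item[(b)] Suppose that $\G$ is source 1-connected. Then every $r\in\Omega^1(M,TM)$ compatible with $L$ is the restriction of a unique multiplicative $K$ compatible with $\omega$. Moreover, $\N_K=0$ if and only if $\N_r=0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Proposition~\ref{prop:K}, the closed form $\omega_1$ is multiplicative and $\mu_{\omega_1}=r^*\circ\mu$. So $r^*\circ\mu$ is a closed IM 2-form by Lemma~\ref{lem:basic}, and $(L,r)$ is compatible by Lemma~\ref{lem:IM}. Evaluating the torsion on projectable vector fields, we get
\begin{equation}\label{eq:nat}
Tp(\N_K(U,V))=\N_r(Tp(U),Tp(V)),\qquad p=s,t.
\end{equation}
Hence $\N_K=0$ implies $\N_r=0$.

(b) If $(L,r)$ is compatible, then by Lemma~\ref{lem:IM} and Theorem~\ref{thm:IM} there is exactly one closed multiplicative $\theta$ with $\mu_\theta=r^*\circ\mu$. By Proposition~\ref{prop:K}, there is therefore exactly one multiplicative $K$ that extends $r$ and is compatible with $\omega$.

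It remains to show that $\N_r=0$ implies $\N_K=0$. By Lemma~\ref{lem:torsion}, \eqref{eq:inv} and \eqref{eq:nat},
\begin{equation}\label{eq:domega2}
d\omega_2(\ra{a},U,V)=\omega(\ra{a},\N_K(U,V))=\mu(a)\big(\N_r(Tt(U),Tt(V))\big).
\end{equation}
Also $\epsilon^*\omega_2=0$, because $K$ preserves $TM$ and $\epsilon^*\omega=0$. So if $\N_r=0$, then Lemma~\ref{lem:vanish}, with $p=s$ and $\sigma=\epsilon$, gives $d\omega_2=0$. Then $\N_K$ takes values in $\ker(\omega)$ by Lemma~\ref{lem:torsion}, and in $\ker(Ts)\cap\ker(Tt)$ by \eqref{eq:nat}. It vanishes by \eqref{eq:ker}.
\end{proof}

The same argument covers two variants considered in \cite{BDN}. In both, $r$ and $K$ are as in part (b).

\begin{rmk}[Quasi-Nijenhuis structures]
Let $\phi$ be a closed 3-form on $M$. The form $d\omega_2+t^*\phi-s^*\phi$ is closed, and its pullback by $\epsilon$ is zero. By \eqref{eq:domega2} and Lemma~\ref{lem:vanish}, it vanishes if and only if
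\[
\alpha(\N_r(Y,Z))=-\phi(X,Y,Z)\qquad\text{for all }(X,\alpha)\in L\text{ and all }Y,Z.
\]
By Lemma~\ref{lem:torsion}, this condition is therefore equivalent to $\omega(\cdot,\N_K(\cdot,\cdot))=s^*\phi-t^*\phi$, as stated in \cite[Rem.~6.4]{BDN}.\hfill$\diamond$
\end{rmk}

\begin{rmk}[Holomorphic structures]
Suppose that $\N_r=0$ and $r^2=-\id$. The form $\omega_2+\omega$ is closed, its pullback by $\epsilon$ is zero, and
\[
(\omega_2+\omega)(\ra{a},U)=\mu(a)\big((r^2+\id)(Tt(U))\big)=0.
\]
It vanishes by Lemma~\ref{lem:vanish}, so $K^2=-\id$ by \eqref{eq:ker}. Thus $K$ is a multiplicative complex structure. The multiplicative form $\omega-\mathbf{i}\,\omega_1$ is closed and of type $(2,0)$, hence holomorphic.\hfill$\diamond$
\end{rmk}

\appendix

\section{Proof of Theorem \ref{thm:IM}}\label{app}

The proof in \cite{BCWZ} uses the space of Lie-algebroid paths. See \cite{BC} for a proof through Lie's second theorem, and \cite{CMS} for integral formulas on local groupoids, akin to the one in Step~1. Here we work directly along the source fibers.

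Define a bundle map $\lambda:\ker(Ts)\to T^*\G$ by $\lambda(\ra{a})=t^*\nu(a)$. For all sections $V,W$ of $\ker(Ts)$ we have
\begin{equation}\label{eq:lambda}
\lambda(V)(W)+\lambda(W)(V)=0,\qquad \lambda([V,W])=\Lie_V\lambda(W)-i_Wd\lambda(V).
\end{equation}
Indeed, for right-invariant $V,W$ these are the pullbacks by $t$ of \eqref{eq:IM1} and \eqref{eq:IM2}. The first equation is tensorial, and it implies that the difference of the two sides of the second is tensorial too.

By a \emph{solution} we mean a closed 2-form $\theta$ on an open subset of $\G$ such that $i_V\theta=\lambda(V)$ for all $V\in\ker(Ts)$. In view of \eqref{eq:inv}, we must show that there is exactly one global solution with $\epsilon^*\theta=0$, and that it is multiplicative. Uniqueness is immediate from Lemma~\ref{lem:vanish}.

\smallskip
\noindent\emph{Step 1: local solutions.}
A \emph{box} is an open set $B\cong B'\times\R^k$ in $\G$ on which $s$ is the projection $(x,y)\mapsto x$ onto an open set $B'\subseteq M$. On a box, put $\partial_j=\partial/\partial y^j$, $\lambda_j=\lambda(\partial_j)$, $E=\sum_jy^j\partial_j$ and $h_u(x,y)=(x,uy)$. Define
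\[
\theta_B=d\int_0^1h_u^*\lambda(E)\,\frac{du}{u}.
\]
The integrand equals $\sum_jy^jh_u^*\lambda_j$, so it is smooth at $u=0$. Since $[E,\partial_j]=-\partial_j$, equation \eqref{eq:lambda} gives $i_{\partial_j}d\lambda(E)=\lambda_j+\Lie_E\lambda_j$. Since $Th_u(\partial_j)=u\,\partial_j$, we obtain
\[
i_{\partial_j}\theta_B=\int_0^1h_u^*(\lambda_j+\Lie_E\lambda_j)\,du=\int_0^1\frac{d}{du}\big(u\,h_u^*\lambda_j\big)\,du=\lambda_j .
\]
So $\theta_B$ is a solution.

\smallskip
\noindent\emph{Step 2: monodromy.}
Fix $x\in M$. By Lemma~\ref{lem:vanish}, applied on small boxes, the germs of solutions at a point of $B\cap s^{-1}(x)$ are exactly the germs of the forms $\theta_B+s^*\gamma$. Here $\gamma$ is a uniquely determined germ at $x$ of a closed 2-form on $M$. Hence the germs of solutions at the points of $s^{-1}(x)$ form a covering space of $s^{-1}(x)$, which is trivial because the fiber is 1-connected. Exactly one germ $\theta$ at $\epsilon(x)$ satisfies $\epsilon^*\theta=0$, since $\epsilon^*s^*\gamma=\gamma$. Continuing it along the fiber, we get a germ $\theta^g$ at each $g\in s^{-1}(x)$.

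We check that, as $x$ varies, these are the germs of a single form. Continuation along a path from $\epsilon(x)$ to $g$ provides boxes $B_0\ni\epsilon(x),\,B_1,\dots,B_N\ni g$ and solutions $\theta_i$ on $B_i$ such that
\begin{itemize}
\item $\epsilon^*\theta_0=0$ near $x$, and
\item $\theta_{i-1}=\theta_i$ on an open set $O_i\subseteq B_{i-1}\cap B_i$ that meets $s^{-1}(x)$.
\end{itemize}
Since $s$ is open, both properties persist when $x$ is replaced by a nearby point $x'$. As each $B_i\cap s^{-1}(x')$ is connected, the same chain performs the continuation in $s^{-1}(x')$. So $\theta^{g'}$ is the germ of $\theta_N$ for all $g'$ near $g$. We thus obtain a global solution $\theta$ with $\epsilon^*\theta=0$.

\smallskip
\noindent\emph{Step 3: multiplicativity.}
On the manifold $\G^{(2)}$ of composable pairs, consider the closed form
\[
\eta=m^*\theta-\pr_1^*\theta-\pr_2^*\theta .
\]
The fibers of $\pr_2:\G^{(2)}\to\G$ are copies of source fibers, hence connected, and their tangent vectors are the pairs $(\ra{a},0)$. Since $Tm(\ra{a},0)=\ra{a}$ and $t\circ m=t\circ\pr_1$,
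\[
i_{(\ra{a},0)}\eta=m^*t^*\nu(a)-\pr_1^*t^*\nu(a)=0.
\]
The pullback of $\eta$ by the section $g\mapsto(\epsilon(t(g)),g)$ is $\theta-t^*\epsilon^*\theta-\theta=0$. By Lemma~\ref{lem:vanish}, $\eta=0$.\qed

\end{document}
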